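\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bN}{\beta\mathbb{N}}
\newcommand{\set}[2]{\left\lbrace #1 \colon #2 \right\rbrace}
\newcommand{\seq}[2]{\left\langle #1 \colon #2 \right\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\tower}{\mathfrak{t}}

\begin{document}

\title[Minimal right ideals that are $P$-sets]{A counting argument for minimal right ideals that are $P$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed set is called a $P$-set when its neighborhood filter is closed under countable intersections. Brian proved, using the Malliaris--Shelah theorem, that under $\tower = \continuum$ some minimal right ideal of $(\bN,+)$ is a $P$-set in $\N^*$. We give a short, self-contained proof. It rests on one counting lemma, which turns ordinary pseudo-intersections into thick ones, and it involves no cardinal characteristic other than $\tower$. We also shorten the proof that such an ideal yields a $P$-point, and so recover Brian's independence theorem.
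\end{abstract}

\maketitle

\section{Introduction}

The minimal right ideals of $\bN$ are the minimal nonempty closed sets invariant under the shift. Brian \cite{Brn} showed that ZFC does not decide whether one of them is a $P$-set in $\N^*$: there is such an ideal if $\tower = \continuum$, and there is none if there are no $P$-points.

The purpose of this paper is to give a simpler proof. The difficulty in the existence half is that a pseudo-intersection of thick sets need not be thick. Brian overcomes it with the Malliaris--Shelah equality $\mathfrak p = \tower$ and the inequality $\mathfrak p \leq \mathfrak b$. A later proof, by Brian and Verner \cite{BV}, goes through the dominating number and an extension lemma for filters. We observe that if the thick sets are thinned as they are chosen, then \emph{any} pseudo-intersection $\{d_1 < d_2 < \cdots\}$ gives the thick pseudo-intersection $\bigcup_j [d_j,d_j+j]$.

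In Section~\ref{sec:thick}, we prove this by counting and deduce the existence theorem. The argument needs only the textbook material of Section~\ref{sec:prelim}.

In Section~\ref{sec:independence}, we obtain a $P$-point from any minimal right ideal that is a $P$-set, by following a single orbit. As in \cite{Brn}, Shelah's model without $P$-points then gives the independence result.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection*{Towers and thick sets}
Throughout, $\N = \{1,2,\dots\}$ and intervals are intervals of integers. The notation $A \sub^* B$ means that $B$ contains all but finitely many members of $A$. A \textbf{pseudo-intersection} of a family of sets is an infinite $D$ with $D \sub^* A$ for each $A$ in the family. The \textbf{tower number} $\tower$ is the least length of a $\sub^*$-decreasing transfinite sequence of infinite subsets of $\N$ with no pseudo-intersection. A subset of $\N$ is \textbf{thick} if it includes intervals of every finite length. Removing finitely many points from a thick set leaves it thick.

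\subsection*{$\bN$ and its remainder}
We write $\bN$ for the compact space of ultrafilters on $\N$, and $\N^*$ for the closed subspace of free ultrafilters. The continuous extension of $f \colon \N \to \N$ to $\bN$ is denoted $\beta f$. The clopen subsets of $\N^*$ are the sets $A^* = \set{p \in \N^*}{A \in p}$, and $A^* \sub B^*$ exactly when $A \sub^* B$. By compactness, the clopen sets containing a closed set $X \sub \N^*$ form a neighborhood base for $X$, and their intersection is $X$.

A closed $X \sub \N^*$ is a \textbf{$P$-set} if its neighborhoods in $\N^*$ are closed under countable intersections. A point $u$ is a \textbf{$P$-point} if $\{u\}$ is a $P$-set, that is, if each countable subfamily of $u$ has a pseudo-intersection in $u$.

\subsection*{Dynamics and algebra}
The \textbf{shift} $\sigma \colon \bN \to \bN$ is the continuous extension of $n \mapsto n+1$. Thus $\sigma(A^*) = (A+1)^*$, and $A \in \sigma^n(p)$ exactly when $A - n = \set{m \in \N}{m+n \in A}$ belongs to $p$.

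For fixed $p$, the map $q \mapsto p+q$ is defined as the continuous extension of $n \mapsto \sigma^n(p)$. Consequently
\begin{equation}\label{eq:orbit}
p + \bN = \overline{\set{\sigma^n(p)}{n \in \N}}.
\end{equation}
This operation is associative. A \textbf{right ideal} is a nonempty $I$ with $I + \bN \sub I$, and it is \textbf{minimal} if it is minimal under inclusion. The semigroup $\bN$ and its two-sided ideal $\N^*$ have the same minimal right ideals. See \cite{HS} for this background. Our convention is that of \cite{Brn}; left and right are interchanged in \cite{BV} and \cite{HS}.

We need two standard observations. The second is the easy direction of \cite[Theorem 2.9(c)]{BHM}.

\begin{proposition}\label{prop:basic}
\leavevmode
\begin{itemize}
\item[(i)] A nonempty $I \sub \bN$ is a minimal right ideal if and only if $p + \bN = I$ for all $p \in I$.
\item[(ii)] If $p \in \N^*$ and $p + \bN \sub A^*$, then $A$ is thick.
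\end{itemize}
\end{proposition}
\begin{proof}
Part (i) holds because $p + \bN$ is a right ideal and is included in every right ideal containing $p$. In (ii), for each $k$ the sets $A-1,\dots,A-k$ all belong to $p$. They therefore have a common element $m$, and $[m+1,m+k] \sub A$.
\end{proof}

\section{Thick pseudo-intersections}\label{sec:thick}

For an infinite $D \sub \N$ with increasing enumeration $d_1 < d_2 < \cdots$, let
$$D^+ = \bigcup_{j \in \N}\,[d_j,d_j+j].$$
This set is thick, and it includes $D+1$.

\begin{lemma}\label{lem:count}
Every thick set $T$ has a thick subset $S$ such that $D^+ \sub^* T$ for every infinite $D \sub^* S$.
\end{lemma}
\begin{proof}
Choose $a_1 < a_2 < \cdots$ so that the intervals $[a_k,a_k+3k^2]$ are pairwise disjoint subsets of $T$. Let $S$ be the union of the blocks $[a_k,a_k+k)$. This is a thick subset of $T$.

Let $D = \{d_1 < d_2 < \cdots\} \sub^* S$, and put $m = |D \setminus S|$. All but finitely many $d_j$ lie in a block $[a_k,a_k+k)$ with $k \geq m$. The first $k$ blocks have at most $k^2$ points altogether, so for such $j$ and $k$ we have $j \leq m + k^2 \leq 2k^2$. Hence $[d_j,d_j+j] \sub [a_k,a_k+3k^2] \sub T$.
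\end{proof}

The idea of thinning sets in advance, so as to control the enumeration of a later pseudo-intersection, comes from the classical proof that $\tower \leq \mathfrak b$ (see \cite[Section 6]{Bls}). The recursion below follows the construction of $P$-points by Rudin \cite{Rud} and Booth \cite{Bth}, which Brian adapted to thick sets. What we add is the use of Lemma~\ref{lem:count} at successor stages and of $D^+$ at limit stages.

\begin{theorem}[Brian]\label{thm:main}
Assume $\tower = \continuum$. Then some minimal right ideal is a $P$-set in $\N^*$.
\end{theorem}
\begin{proof}
List the subsets of $\N$ as $\seq{A_\alpha}{\alpha < \continuum}$. We define a $\sub^*$-decreasing sequence $\seq{X_\alpha}{\alpha < \continuum}$ of thick sets, starting from $X_0 = \N$. Given $X_\alpha$, apply Lemma~\ref{lem:count} to $X_\alpha \cap A_\alpha$ if that set is thick, and to $X_\alpha$ otherwise. This gives a thick $X_{\alpha+1} \sub X_\alpha$ such that
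\begin{itemize}
\item[(a)] if $X_\alpha \cap A_\alpha$ is thick, then $X_{\alpha+1} \sub A_\alpha$;
\item[(b)] $D^+ \sub^* X_\alpha$ for every infinite $D \sub^* X_{\alpha+1}$.
\end{itemize}
At a limit $\lambda < \continuum = \tower$, take any pseudo-intersection $D$ of the earlier sets and let $X_\lambda = D^+$. For each $\alpha < \lambda$ we have $D \sub^* X_{\alpha+1}$, so $X_\lambda \sub^* X_\alpha$ by (b).

Let $I = \bigcap_{\alpha < \continuum} X_\alpha^*$. This set is closed, and it is nonempty by compactness. Taking $D = X_{\alpha+1}$ in (b) gives $X_{\alpha+1}+1 \sub^* X_\alpha$ for all $\alpha$, so $\sigma(I) \sub I$.

Fix $p \in I$ and let $R = p + \bN$. By \eqref{eq:orbit}, $R$ is a closed subset of $I$. Let $A_\alpha^*$ be any clopen set containing $R$. Then $R \sub (X_\alpha \cap A_\alpha)^*$, so $X_\alpha \cap A_\alpha$ is thick by Proposition~\ref{prop:basic}(ii), and (a) gives
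$$I \sub X_{\alpha+1}^* \sub A_\alpha^*.$$
It follows that $R = I$, and that the sets $X_\alpha^*$ form a neighborhood base for $I$. As $p$ was arbitrary, $I$ is a minimal right ideal by Proposition~\ref{prop:basic}(i). As the base is decreasing and $\continuum$ has uncountable cofinality, any countably many neighborhoods of $I$ include a common $X_\alpha^*$. So $I$ is a $P$-set.
\end{proof}

\begin{remark}
The last step applies to any family of fewer than $\mathrm{cf}(\continuum)$ neighborhoods. Thus we also obtain the stronger conclusion noted in \cite{Brn}, that $I$ is a $P_{\mathrm{cf}(\continuum)}$-set. Here $\mathrm{cf}(\continuum) = \continuum$, since $\tower$ is regular.
\end{remark}

Let us compare this with the earlier proofs. Brian passes the limit stages by showing that \emph{every} chain of fewer than $\tower$ thick sets has a thick lower bound. He uses $\mathfrak p = \tower$ \cite{MS} to find a pseudo-intersection of all translates of these sets, and then $\mathfrak p \leq \mathfrak b$ to select intervals starting in it. We need a lower bound only for the chain under construction, and (b) supplies one by a formula.

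Brian and Verner \cite{BV} adapt an argument of Ketonen \cite{Ket}. Their theorem does not depend on $\mathfrak p = \tower$, and it is more general than Theorem~\ref{thm:main}: it assumes only $\mathfrak d = \continuum$ and applies to every $G_\delta$ semifilter. We do not recover that generality. Even for thick sets, however, reaching Theorem~\ref{thm:main} by their route takes the inequality $\tower \leq \mathfrak d$, an extension lemma proved with an undominated function, a recursion on filter bases through all countable decreasing sequences, and the correspondence between maximal filters of thick sets and minimal ideals. In the proof above, the one lemma concerns a single set and mentions no cardinals. It handles both the limit stages and shift invariance, and the $P$-set property needs no steps of its own in the recursion.

\section{From $P$-set right ideals to $P$-points}\label{sec:independence}

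For the other half of the independence theorem we keep Brian's plan, which is to collapse a minimal right ideal to a point by a finite-to-one map. The next lemma is a case of his, with an orbit argument replacing the analysis of maximal filters of thick sets. Let $f(n) = \lfloor \sqrt n \rfloor$.

\begin{lemma}\label{lem:collapse}
The map $\beta f$ is constant on each minimal right ideal $I$.
\end{lemma}
\begin{proof}
The continuous maps $\beta f \circ \sigma$ and $\beta f$ agree on $\N \setminus E$, where $E = \set{k^2-1}{k \geq 2}$. So they agree at every ultrafilter not containing $E$.

Fix $p \in I$. The gaps of $E$ tend to infinity, so $(E-m) \cap (E-n)$ is finite whenever $m \neq n$. Since $p$ is free, at most one $\sigma^n(p)$ contains $E$. After replacing $p$ by a later point of its orbit, none does. Then $\beta f$ is constant on $\set{\sigma^n(p)}{n \in \N}$, and hence on its closure $p + \bN = I$.
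\end{proof}

\begin{theorem}[Brian]\label{thm:ppoint}
If a minimal right ideal $I$ is a $P$-set, then the value $u$ of $\beta f$ on $I$ is a $P$-point.
\end{theorem}
\begin{proof}
The ultrafilter $u$ is free because $f$ is finite-to-one. Let $B_1,B_2,\ldots \in u$. Each $(f^{-1}(B_n))^*$ is a neighborhood of $I$, so there is a set $C$ with $I \sub C^*$ and $C \sub^* f^{-1}(B_n)$ for all $n$. Then $f(C) \in u$, and $f(C) \sub^* B_n$ for all $n$.
\end{proof}

\begin{corollary}[Brian]
If \emph{ZFC} is consistent, then it neither proves nor refutes that some minimal right ideal is a $P$-set in $\N^*$.
\end{corollary}
\begin{proof}
The Continuum Hypothesis implies $\tower = \continuum$, so it gives such an ideal by Theorem~\ref{thm:main}. Shelah proved that if ZFC is consistent, then so is ZFC together with ``$\N^*$ has no $P$-points'' (see \cite{Wim}, or \cite{CGV} for a recent easier proof). In a model of that theory there is no such ideal, by Theorem~\ref{thm:ppoint}.
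\end{proof}

\begin{thebibliography}{99}

\bibitem{BHM} V. Bergelson, N. Hindman, and R. McCutcheon, \emph{Notions of size and combinatorial properties of quotient sets in semigroups}, Topology Proc. \textbf{23} (1998), 23--60.

\bibitem{Bls} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{Bth} D. Booth, \emph{Ultrafilters on a countable set}, Ann. Math. Logic \textbf{2} (1970), 1--24.

\bibitem{Brn} W. R. Brian, \emph{$P$-sets and minimal right ideals in $\N^*$}, Fund. Math. \textbf{229} (2015), 277--293. Our comparisons are with the preprint arXiv:1410.6081.

\bibitem{BV} W. R. Brian and J. L. Verner, \emph{$G_\delta$ and co-meager semifilters}, Fund. Math. \textbf{235} (2016), 153--166. Our comparisons are with Section 4 of the preprint \emph{$G_\delta$ semifilters and $\omega^*$}, arXiv:1503.06092.

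\bibitem{CGV} D. Chodounsk\'y, O. Guzm\'an, and J. Verner, \emph{An easy proof that there may be no P-points}, preprint (2026), arXiv:2608.26454.

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech Compactification}, 2nd ed., de Gruyter, 2012.

\bibitem{Ket} J. Ketonen, \emph{On the existence of $P$-points in the Stone--\v{C}ech compactification of integers}, Fund. Math. \textbf{92} (1976), 91--94.

\bibitem{MS} M. Malliaris and S. Shelah, \emph{Cofinality spectrum theorems in model theory, set theory, and general topology}, J. Amer. Math. Soc. \textbf{29} (2016), 237--297.

\bibitem{Rud} W. Rudin, \emph{Homogeneity problems in the theory of \v{C}ech compactifications}, Duke Math. J. \textbf{23} (1956), 409--419.

\bibitem{Wim} E. L. Wimmers, \emph{The Shelah $P$-point independence theorem}, Israel J. Math. \textbf{43} (1982), 28--48.

\end{thebibliography}

\end{document}
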